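\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Mclass}{\mathcal{M}^{d,D}_{\tau_{\min},L}}
\newcommand{\Pclass}{\mathcal{P}^{d,D}_{\tau_{\min},L,f_{\min}}}

\title{Estimating the Reach of a Manifold: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

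\begin{document}
\maketitle

\begin{abstract}
The \emph{reach} of a compact submanifold $M\subset\R^D$ is the largest distance within which nearest points on $M$ are unique. Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman proved that it is realized either by a bottleneck or by curvature. They deduced that a plug-in estimator has risk $O(n^{-2p/(3d-1)})$, uniformly over a $\mathcal{C}^3$-like model. We give short proofs of both theorems, under the same hypotheses and for the same estimator. The first comes from one directional derivative in Federer's formula. The second comes from a lemma on single geodesics, applied twice, and needs no comparison geometry. Along the way, the risk bound in the bottleneck case improves from $n^{-p/d}$ to $n^{-2p/d}$. We also shorten the proof of the minimax lower bound.
\end{abstract}

\section{Introduction}

\subsection{Background and Related Work}

Most guarantees in geometric inference are stated in terms of the reach $\tau_M$ of the underlying manifold, a notion due to Federer \cite{Federer}. The problem of estimating $\tau_M$ itself was taken up by Aamari, Kim, Chazal, Michel, Rinaldo and Wasserman \cite{AKCMRW}. Their main result has a geometric half and a statistical half.
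\begin{itemize}
\item Either $M$ has a bottleneck of width $2\tau_M$, or some geodesic of $M$ reaches the curvature $1/\tau_M$ \cite[Theorem 3.4]{AKCMRW}.
\item From $n$ random points of a $d$-dimensional manifold and their tangent spaces, a plug-in estimator recovers $1/\tau_M$ with $p$-th moment error $O(n^{-2p/(3d-1)})$ \cite[Propositions 4.3 and 4.7, Theorem 5.1]{AKCMRW}.
\end{itemize}
Their proof of the first half finds a circular arc inside $M$. It does so by intersecting $M$ with countably many balls and applying structure theorems for sets of positive reach. Their proof of the second half controls a geodesic triangle by Toponogov's theorem and spherical trigonometry. It also needs bounds on the injectivity radius and on the differential of the exponential map.

The geometric half has relatives under the names of thickness and normal injectivity radius. See \cite{LSDR,GM} for space curves and Durumeric \cite{Durumeric} for $\mathcal{C}^{1,1}$ submanifolds of Riemannian manifolds. Durumeric's proof follows the pattern of Klingenberg's lemma: it describes the non-focal cut points, shows that a closest one exists, and perturbs it. Lieutier and Wintraecken \cite{LW} extended the dichotomy to arbitrary compact sets. We do not address these more general settings. On the statistical side, faster rates are now known for other estimators, in models defined by local parametrizations \cite{BHHS,ABL}. These estimators are built on a preliminary reconstruction of the manifold, and their analysis is substantially longer.

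In this paper we prove both halves directly from Federer's formula, which expresses $1/\tau_M$ as the supremum of an explicit function $\varphi(x,y)$ of two points of $M$. There are two simplifications.

First, we differentiate at a maximum of $\varphi$, moving $x$ along the tangential part $v$ of the chord $y-x$. This shows that either $v=0$, which gives a bottleneck, or $v$ is a direction of curvature $1/\tau_M$. Cut points, focal points and circular arcs play no role. The device of differentiating a two-point function is not ours. For hypersurfaces, this derivative is computed in the work of Andrews, Langford and McCoy on non-collapsing in curvature flows \cite[Section 3]{ALM}, and the study of minimal circles by Gonzalez and Maddocks \cite{GM} is in the same spirit. What we observe is that it proves the dichotomy in every dimension and codimension.

Second, we select the two useful sample points one after the other. In \cite{AKCMRW} they lie on opposite sides of a point $q_0$ of maximal curvature, so the third side of a triangle has to be estimated. We take the first point in a thin cone at $q_0$, and the second in a thin cone at the first. The same lemma handles both steps, and no triangle is formed.

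Besides Federer's formula, we use only the basic properties of geodesics recalled below and Brouwer's fixed point theorem. No result of \cite{AKCMRW} is assumed.

\subsection{Outline}

Section \ref{sec:framework} fixes the notation and the model. The dichotomy is the subject of Section \ref{sec:geometry}. Section \ref{sec:estimator} bounds the risk of the estimator in each of its two cases, and Section \ref{sec:minimax} gives the minimax bounds. Section \ref{sec:conclusion} lists what is left open. Complete proofs are collected in the Appendix.

\section{Framework}\label{sec:framework}

\subsection{Notions of Differential Geometry}

Throughout, $M\subset\R^D$ is a compact connected submanifold without boundary, of dimension $1\le d<D$. It is of class at least $\mathcal{C}^2$, as is implicit in \cite{AKCMRW}. We write $\pi_x$ and $\pi_x^\perp$ for the orthogonal projections onto $T_xM$ and $T_xM^\perp$, and $\mathcal{H}^d$ for the $d$-dimensional Hausdorff measure.

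The geodesic distance $d_M$ induces the topology of $M$, and it is realized by geodesics, which we parametrize by arc length. As in \cite{AKCMRW}, $\gamma_{x,v}$ is the unique geodesic that starts at $x$ with unit velocity $v$. The exponential map $\exp_x(tv)=\gamma_{x,v}(t)$ is continuous on $T_xM$.

The second fundamental form $\II_x:T_xM\times T_xM\to T_xM^\perp$ is symmetric, bilinear and continuous in $x$ \cite[Chapter 6]{DoCarmo}. It is defined by
\begin{equation}\label{eq:II}
\II_x(u,V(x))=\pi_x^\perp(d_xV\cdot u)
\end{equation}
for every $\mathcal{C}^1$ tangent vector field $V$. Geodesics satisfy $\gamma''=\II(\gamma',\gamma')$. A parallel field $e$ along $\gamma$ has constant norm and satisfies $e'=\II(\gamma',e)$. Set
\[
\kappa_x=\max_{v\in T_xM,\ \norm{v}=1}\norm{\II_x(v,v)},
\qquad
\kappa_M=\max_{x\in M}\kappa_x .
\]
The function $x\mapsto\kappa_x$ is continuous, and $\kappa_M>0$ because $M$ contains no line. Along a geodesic, Taylor's formula gives
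\begin{equation}\label{eq:taylor}
\gamma(t)-\gamma(0)-t\gamma'(0)=\int_0^t(t-s)\gamma''(s)\,ds,
\quad\text{a vector of norm at most }\frac{\kappa_Mt^2}{2}.
\end{equation}

\subsection{Reach}

The medial axis $Med(M)$ consists of the points of $\R^D$ with more than one nearest point on $M$. The reach is $\tau_M=\inf_{z\in Med(M)}d(z,M)$. For distinct $x,y\in M$, put
\[
\varphi(x,y)=\frac{2\,d(y-x,T_xM)}{\norm{y-x}^2}=\frac{2\norm{\pi_x^\perp(y-x)}}{\norm{y-x}^2}.
\]
The following classical formula is the only fact about the reach that we quote. It is also the starting point of \cite{AKCMRW}.

\begin{thm}[Theorem 4.18 in \cite{Federer}]
The reach of $M$ satisfies
\begin{equation}\label{eq:federer}
\frac{1}{\tau_M}=\sup_{x\neq y\in M}\varphi(x,y).
\end{equation}
\end{thm}

Since $\gamma''(0)$ is normal to $M$, \eqref{eq:taylor} shows that $\varphi(\gamma(0),\gamma(t))\to\norm{\gamma''(0)}$ as $t\to0$. Therefore
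\begin{equation}\label{eq:kappa}
\kappa_M\le 1/\tau_M ,
\end{equation}
and in particular $\tau_M$ is finite.

\subsection{Statistical Model and Loss}

We keep the model of \cite{AKCMRW} unchanged.

\begin{defn}
Given $\tau_{\min}>0$ and $L<\infty$, the class $\Mclass$ consists of the submanifolds $M$ as above with $\tau_M\ge\tau_{\min}$, all of whose geodesics are $\mathcal{C}^3$ with $\norm{\gamma'''}\le L$.

Given also $f_{\min}>0$, the class $\Pclass$ consists of the laws $P$ of pairs $(X,T_XM)$. Here $M\in\Mclass$, and the law $Q$ of $X$ has support $M$ and a density at least $f_{\min}$ with respect to $\mathcal{H}^d$ on $M$. We write $\tau_P=\tau_M$.
\end{defn}

The data are $n$ independent pairs $(X_i,T_{X_i}M)$ with law $P$, and $\X_n=\{X_1,\ldots,X_n\}$. The loss of an estimate $\hat\tau$ is $|1/\tau_P-1/\hat\tau|^p$, for a fixed $p\ge1$.

\section{Geometry of the Reach}\label{sec:geometry}

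We distinguish two situations, according to whether or not the supremum \eqref{eq:federer} is attained. The two lemmas of this section are proved in Appendix \ref{app:geometry}.

\begin{defn}
A pair $(q_1,q_2)\in M^2$ is a \emph{bottleneck} if $\norm{q_1-q_2}=2\tau_M$ and the midpoint $z_0=(q_1+q_2)/2$ satisfies $d(z_0,M)=\tau_M$.
\end{defn}

In that case $q_1$ and $q_2$ are both nearest to $z_0$, so $z_0\in Med(M)$. This is therefore the notion of \cite[Definition 3.1]{AKCMRW}. The first lemma is the first-order condition at a maximum of $\varphi$.

\begin{lem}\label{lem:critical}
Suppose that $\varphi(q_1,q_2)=1/\tau_M$, and let $v=\pi_{q_1}(q_2-q_1)$. Then
\[
\norm{v}^2\le\tau_M\norm{\II_{q_1}(v,v)}.
\]
Moreover, if $v=0$ then $(q_1,q_2)$ is a bottleneck.
\end{lem}

The second lemma holds because $\varphi$ cannot much exceed $\kappa_M$ near the diagonal of $M^2$.

\begin{lem}\label{lem:attained}
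If $\kappa_M<1/\tau_M$, the supremum \eqref{eq:federer} is attained.
\end{lem}

The dichotomy follows. If $\kappa_M<1/\tau_M$, Lemma \ref{lem:attained} provides a maximizing pair. Lemma \ref{lem:critical} then gives $\norm{v}^2\le\tau_M\kappa_M\norm{v}^2$, so $v=0$ and the pair is a bottleneck. Otherwise $\kappa_M=1/\tau_M$ by \eqref{eq:kappa}, and $\kappa_M$ is attained at some point and in some direction.

\begin{thm}[Theorem 3.4 in \cite{AKCMRW}]\label{thm:dichotomy}
A compact submanifold $M\subset\R^D$ with reach $\tau_M>0$ falls in one or both of the following cases.
\begin{itemize}
\item \emph{(Global Case)} $M$ has a bottleneck.
\item \emph{(Local Case)} Some geodesic $\gamma_0$ of $M$ satisfies $\norm{\gamma_0''(0)}=1/\tau_M$.
\end{itemize}
\end{thm}

Connectedness of $M$ is not used in this argument.

\section{Reach Estimator and its Analysis}\label{sec:estimator}

The estimator of \cite{AKCMRW} restricts \eqref{eq:federer} to a point cloud $\X\subset M$:
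\[
\frac{1}{\hat\tau(\X)}=\sup_{x\ne y\in\X}\varphi(x,y),
\]
where an empty supremum is $0$. It involves none of the parameters $\tau_{\min},L,f_{\min}$. By \eqref{eq:federer}, its error
\[
Z_n=\frac{1}{\tau_M}-\frac{1}{\hat\tau(\X_n)}
\]
lies in $[0,1/\tau_M]$. To bound $Z_n$, it is enough to find one pair of sample points at which $\varphi$ is nearly maximal. The results of this section are proved in Appendix \ref{app:estimator}.

\subsection{Global Case}

Near a bottleneck, $\varphi$ differs from its maximum only at second order.

\begin{prop}\label{prop:global}
Let $(q_1,q_2)$ be a bottleneck of $M$. If $x\ne y\in M$ satisfy $d_M(q_1,x)\le t$ and $d_M(q_2,y)\le t$, then
\[
\varphi(x,y)\ge\frac{1}{\tau_M}-\frac{5t^2}{\tau_M^3}.
\]
\end{prop}

Since $\varphi\ge0$, this implies the linear error bound $4t/\tau_M^2$ of \cite[Proposition 4.2]{AKCMRW}. A sample comes within distance of order $n^{-1/d}$ of both $q_1$ and $q_2$, which leads to the following risk bound.

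\begin{prop}\label{prop:globalrisk}
Let $P\in\Pclass$, and suppose that its manifold $M$ has a bottleneck. Then for all $n\ge1$,
\[
\E_{P^n}\left|\frac1{\tau_M}-\frac1{\hat\tau(\X_n)}\right|^p
\le C_{d,p}\,\tau_M^{-3p}\,(f_{\min}\,n)^{-\frac{2p}{d}},
\]
where $C_{d,p}$ depends only on $d$ and $p$.
\end{prop}

The exponent is twice that of \cite[Proposition 4.3]{AKCMRW}.

\subsection{Local Case}

Let $M\in\Mclass$ and put $K=L+2/\tau_{\min}^2$. For $x\in M$ and $t>0$, define
\[
G_t(x)=\bigl\{y\in M\setminus\{x\}\ :\ \kappa_y\ge\kappa_x-Kt\ \text{ and }\ \varphi(x,y)\ge\kappa_x-Kt\bigr\}.
\]
A point of $G_t(x)$ is almost as curved as $x$, and together with $x$ it reveals almost all of the curvature at $x$. Such points are plentiful, whatever $x$ is.

\begin{lem}\label{lem:step}
For all $x\in M$ and $0<t\le\tau_{\min}$,
\[
\mathcal{H}^d(G_t(x))\ge c_d\,\tau_{\min}^{-\frac{d-1}{2}}\,t^{\frac{3d-1}{2}},
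\]
where $c_d>0$ depends only on $d$.
\end{lem}

In the local case, some $q_0\in M$ has $\kappa_{q_0}=1/\tau_M$. The definition of $G_t$ then gives
\begin{equation}\label{eq:twosteps}
x\in G_t(q_0)\ \text{ and }\ y\in G_t(x)
\quad\Longrightarrow\quad
\varphi(x,y)\ge\kappa_x-Kt\ge\frac{1}{\tau_M}-2Kt .
\end{equation}
We look for $x$ in the first half of the sample and for $y$ in the second half.

\begin{prop}\label{prop:localrisk}
Let $P\in\Pclass$, and suppose that a geodesic $\gamma_0$ of its manifold $M$ satisfies $\norm{\gamma_0''(0)}=1/\tau_M$. Then for all $n\ge1$,
\[
\E_{P^n}\left|\frac1{\tau_M}-\frac1{\hat\tau(\X_n)}\right|^p
\le C\,n^{-\frac{2p}{3d-1}},
\]
where $C$ depends only on $\tau_{\min},d,L,f_{\min}$ and $p$.
\end{prop}

\section{Minimax Estimates}\label{sec:minimax}

The minimax risk is
\[
R_n=\inf_{\hat\tau_n}\ \sup_{P\in\Pclass}\E_{P^n}\left|\frac1{\tau_P}-\frac1{\hat\tau_n}\right|^p,
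\]
where $\hat\tau_n$ ranges over the measurable functions of the $n$ points and their tangent spaces. By Theorem \ref{thm:dichotomy}, every $P$ in the model is covered by Proposition \ref{prop:globalrisk} or by Proposition \ref{prop:localrisk}. Since $\tau_M\ge\tau_{\min}$ and $d\le 3d-1$, we obtain the upper bound.

\begin{thm}[Theorem 5.1 in \cite{AKCMRW}]\label{thm:upper}
There is a constant $C$, depending only on $\tau_{\min},d,L,f_{\min}$ and $p$, such that for all $n\ge1$,
\[
R_n\le\sup_{P\in\Pclass}\E_{P^n}\left|\frac1{\tau_P}-\frac1{\hat\tau(\X_n)}\right|^p\le C\,n^{-\frac{2p}{3d-1}}.
\]
\end{thm}

For completeness we also prove the companion lower bound, in Appendix \ref{app:lower}. It is not needed for the theorems above. Let $\sigma_d$ be the volume of the unit $d$-sphere.

\begin{prop}[Proposition 5.6 in \cite{AKCMRW}]\label{prop:lower}
If $L\ge(2\tau_{\min}^2)^{-1}$ and $f_{\min}\le(2^{d+1}\tau_{\min}^d\sigma_d)^{-1}$, then for all $n\ge1$,
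\[
R_n\ge\left(\frac{c'_d}{\tau_{\min}}\right)^pn^{-p/d},
\]
where $c'_d>0$ depends only on $d$.
\end{prop}

The idea here, which is to compare a sphere with a bumped sphere, is that of \cite{AKCMRW}. We only streamline it. The change of reach is read from \eqref{eq:kappa}, and a coupling replaces the lemmas on total variation.

\section{Conclusion and Open Questions}\label{sec:conclusion}

Both theorems of \cite{AKCMRW} follow from elementary calculus on the function $\varphi$. The proofs bypass some intermediate results of that paper, such as the existence of a circular arc \cite[Lemma 3.2]{AKCMRW}, and we do not reprove those. Two questions are not settled by our arguments.
\begin{itemize}
\item For $d\ge2$, the exponents in Theorem \ref{thm:upper} and Proposition \ref{prop:lower} differ. What is the exact rate of the plug-in estimator? Our proof tries only one base point $x$, and trying many might improve the upper bound.
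\item Does the argument \eqref{eq:twosteps} survive when the tangent spaces are estimated and the sample is sparsified, as proposed in \cite[Section 6]{AKCMRW}?
\end{itemize}

\appendix

\section{Some Technical Results on the Model}

\subsection{Volume of Cones}

For $x\in M$, a unit vector $v\in T_xM$ and $t,\theta>0$, let
\[
\Cone(x,v,t,\theta)=\bigl\{\gamma_{x,u}(s)\ :\ 0<s\le t,\ u\in T_xM,\ \norm{u}=1,\ \norm{u-v}\le\theta\bigr\}.
\]
This set is a countable union of compact sets, hence Borel. We bound its volume by projecting it onto $T_xM$, as is done for balls in \cite{NSW}.

\begin{lem}\label{lem:cone}
If $\kappa_Mt\le\theta\le1$, then $\mathcal{H}^d(\Cone(x,v,t,\theta))\ge c_d\,t^d\theta^{d-1}$, where $c_d>0$ depends only on $d$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $r=t/32$ and $\delta=r\theta/4$. The cylinder
\[
A=\{sv+w\ :\ r\le s\le2r,\ w\in T_xM,\ w\perp v,\ \norm{w}\le\delta\}
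\]
has volume $c_dt^d\theta^{d-1}$ for some $c_d>0$. The map $y\mapsto\pi_x(y-x)$ is $1$-Lipschitz, so it suffices to show that the image of the cone under this map contains $A$.

Fix $a=sv+w\in A$, and let $B\subset T_xM$ be the closed ball of center $a$ and radius $\delta$. Every $b\in B$ satisfies $\norm{b-sv}\le2\delta\le s\theta/2$. Hence
\[
0<\norm{b}\le3r\le t
\qquad\text{and}\qquad
\norm{\frac{b}{\norm{b}}-v}\le\frac{2\norm{b-sv}}{s}\le\theta,
\]
so $\exp_xb$ lies in the cone. By \eqref{eq:taylor},
\[
\norm{b-\pi_x(\exp_xb-x)}\le\frac{\kappa_M(3r)^2}{2}\le\frac{9r\theta}{64}\le\delta .
\]
Thus the continuous map $b\mapsto a+b-\pi_x(\exp_xb-x)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point $b$, and then $\pi_x(\exp_xb-x)=a$.
\end{proof}

\subsection{From Tails to Moments}

Let $Z\ge0$ be a random variable and let $\alpha,\beta,k,a>0$. If $\P(Z>\alpha t^k)\le2e^{-\beta t^a}$ for all $t>0$, then
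\begin{equation}\label{eq:moments}
\E Z^p\le2\,\Gamma(1+kp/a)\,\alpha^p\beta^{-kp/a}.
\end{equation}
Indeed, $Y=\beta(Z/\alpha)^{a/k}$ satisfies $\P(Y>s)\le2e^{-s}$, so $\E Y^q\le2\Gamma(1+q)$ for every $q>0$.

\section{Geometry of the Reach}\label{app:geometry}

\begin{proof}[Proof of Lemma \ref{lem:critical}]
For $x\in M$, split the chord $q_2-x$ into its tangential and normal parts,
\[
V(x)=\pi_x(q_2-x),\qquad W(x)=q_2-x-V(x).
\]
Both are $\mathcal{C}^1$ in $x$, and $V(q_1)=v$. By \eqref{eq:federer}, the function
\[
g(x)=\norm{q_2-x}^2-2\tau_M\norm{W(x)}
\]
is nonnegative on $M$, and by assumption $g(q_1)=0$. In particular $W(q_1)\ne0$. So $g$ is differentiable at $q_1$, and its differential vanishes there.

Let $\nu=W(q_1)/\norm{W(q_1)}$, a unit normal vector at $q_1$. We have $d_{q_1}W\cdot v=-v-d_{q_1}V\cdot v$, and by \eqref{eq:II} the normal part of this vector is $-\II_{q_1}(v,v)$. Hence
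\[
0=d_{q_1}g\cdot v=-2\ip{q_2-q_1}{v}-2\tau_M\ip{\nu}{d_{q_1}W\cdot v}
=-2\norm{v}^2+2\tau_M\ip{\nu}{\II_{q_1}(v,v)},
\]
which proves the inequality.

If $v=0$, then $W(q_1)=q_2-q_1$, and $g(q_1)=0$ reads $\norm{q_2-q_1}=2\tau_M$. The midpoint is then $z_0=q_1+\tau_M\nu$. For every $y\in M$, \eqref{eq:federer} gives
\[
\norm{y-z_0}^2-\tau_M^2=\norm{y-q_1}^2-2\tau_M\ip{y-q_1}{\nu}\ge0 .
\]
Thus $d(z_0,M)=\tau_M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:attained}]
Let $0<t=d_M(x,y)<2/\kappa_M$. Along a shortest geodesic from $x$ to $y$, \eqref{eq:taylor} gives $\norm{\pi_x^\perp(y-x)}\le\kappa_Mt^2/2$ and $\norm{y-x}\ge t-\kappa_Mt^2/2$. Therefore
\[
\varphi(x,y)\le\frac{\kappa_M}{(1-\kappa_Mt/2)^2}.
\]
As $\kappa_M<1/\tau_M$, the supremum of $\varphi$ over $\{0<d_M<t_0\}$ is less than $1/\tau_M$ for $t_0$ small enough. So $1/\tau_M$ is the supremum of $\varphi$ over the compact set $\{d_M\ge t_0\}$, on which $\varphi$ is continuous.
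\end{proof}

\section{Analysis of the Estimator}\label{app:estimator}

\subsection{Global Case}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Rescale so that $\tau_M=1$, whence $\kappa_M\le1$. The unit vector $\nu=(q_2-q_1)/2$ is normal to $M$ at $q_1$ and at $q_2$, because both points are nearest to the midpoint. Write $y-x=2\nu+w$, where $w=(y-q_2)-(x-q_1)$. Then $\norm{w}\le2t$, and $|\ip{w}{\nu}|\le t^2$ by \eqref{eq:taylor}.

Next, $\norm{\pi_x\nu}\le t$, by the usual parallel transport argument (see \cite{NSW,BLW}), which we recall. For unit tangent vectors $a,b$, polarization gives $4\norm{\II(a,b)}\le\norm{a+b}^2+\norm{a-b}^2=4$. So a unit vector $e\in T_xM$ moves by at most $t$ when it is transported to $q_1$ along a shortest geodesic. It arrives orthogonal to $\nu$, and hence $|\ip{e}{\nu}|\le t$.

It follows that $\norm{\pi_x(y-x)}\le4t$, and that
\begin{align*}
\norm{\pi_x^\perp(y-x)}&\ge\ip{y-x}{\nu}-\ip{\pi_x(y-x)}{\pi_x\nu}\ge2-5t^2,\\
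\norm{y-x}^2&=4+4\ip{w}{\nu}+\norm{w}^2\le4+8t^2 .
\end{align*}
Thus $\varphi(x,y)\ge(4-10t^2)/(4+8t^2)\ge1-5t^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:globalrisk}]
Let $0<t<\tau_M$. The closed geodesic balls of radius $t$ about $q_1$ and $q_2$ are disjoint. By Lemma \ref{lem:cone} with $\theta=1$, each has $Q$-measure at least $c_df_{\min}t^d$. If both contain a sample point, Proposition \ref{prop:global} gives $Z_n\le5t^2/\tau_M^3$. Therefore
\[
\P\bigl(Z_n>5t^2/\tau_M^3\bigr)\le2\exp\bigl(-c_df_{\min}n\,t^d\bigr).
\]
For $t\ge\tau_M$ the left side is zero, because $Z_n\le1/\tau_M$. We conclude by \eqref{eq:moments}.
\end{proof}

\subsection{Local Case}

We show that $G_t(x)$ contains a cone of length $t$ and aperture $\sqrt{t/\tau_{\min}}$. This choice of aperture comes from \cite{AKCMRW}, and \eqref{eq:direction} below is a form of their Corollary C.2(ii).

\begin{proof}[Proof of Lemma \ref{lem:step}]
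Choose unit vectors $v\in T_xM$ and $\nu\in T_xM^\perp$ with $\ip{\II_x(v,v)}{\nu}=\kappa_x$. The symmetric bilinear form $S(a,b)=\kappa_x\ip{a}{b}-\ip{\II_x(a,b)}{\nu}$ satisfies $0\le S(a,a)\le2\kappa_x\norm{a}^2$ and $S(v,v)=0$. So $v$ lies in its kernel, and for every unit vector $u\in T_xM$,
\begin{equation}\label{eq:direction}
\kappa_x-\norm{\II_x(u,u)}\le S(u,u)=S(u-v,u-v)\le2\kappa_x\norm{u-v}^2 .
\end{equation}

Put $\theta=\sqrt{t/\tau_{\min}}$ and let $y\in\Cone(x,v,t,\theta)$. Thus $y=\gamma(s)$, where $\gamma=\gamma_{x,u}$, $0<s\le t$ and $\norm{u-v}\le\theta$. Since $\kappa_M\le1/\tau_{\min}$, \eqref{eq:taylor} and \eqref{eq:direction} give
\[
0<s/2\le\norm{y-x}\le s
\qquad\text{and}\qquad
\norm{\gamma''(0)}\ge\kappa_x-2t/\tau_{\min}^2 .
\]
On $[0,s]$, the vector $\gamma''$ stays within $Lt$ of $\gamma''(0)\in T_xM^\perp$. Hence
\begin{align*}
\kappa_y&\ge\norm{\gamma''(s)}\ge\norm{\gamma''(0)}-Lt\ge\kappa_x-Kt,\\
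\varphi(x,y)&\ge\frac{2}{s^2}\norm{\int_0^s(s-r)\,\pi_x^\perp\gamma''(r)\,dr}\ge\norm{\gamma''(0)}-Lt\ge\kappa_x-Kt .
\end{align*}
So $\Cone(x,v,t,\theta)\subset G_t(x)$. As $\kappa_Mt\le\theta^2\le\theta\le1$, Lemma \ref{lem:cone} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:localrisk}]
Since $Z_1\le1/\tau_{\min}$, we may assume $n\ge2$. Let $m=\lfloor n/2\rfloor\ge n/3$ and $q_0=\gamma_0(0)$, so that $\kappa_{q_0}=1/\tau_M$. Fix $0<t\le\tau_{\min}$. The relation $y\in G_t(x)$ is Borel in $(x,y)$, and by Lemma \ref{lem:step},
\[
Q(G_t(x))\ge\mu:=c_df_{\min}\tau_{\min}^{-\frac{d-1}{2}}t^{\frac{3d-1}{2}}
\qquad\text{for all }x\in M .
\]
The probability that none of $X_1,\ldots,X_m$ lies in $G_t(q_0)$ is at most $e^{-m\mu}$. Otherwise, let $x$ be the first one that does. Conditionally on $X_1,\ldots,X_m$, the probability that none of $X_{m+1},\ldots,X_{2m}$ lies in $G_t(x)$ is again at most $e^{-m\mu}$. By \eqref{eq:twosteps},
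\[
\P(Z_n>2Kt)\le2\exp\Bigl(-\tfrac13\,c_df_{\min}\tau_{\min}^{-\frac{d-1}{2}}\,n\,t^{\frac{3d-1}{2}}\Bigr).
\]
For $t>\tau_{\min}$ the left side is zero, because then $2Kt>1/\tau_{\min}\ge Z_n$. We conclude by \eqref{eq:moments}.
\end{proof}

\section{Minimax Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
A dilation by $\lambda$ turns $(\tau_{\min},L,f_{\min})$ into $(\lambda\tau_{\min},\lambda^{-2}L,\lambda^{-d}f_{\min})$ and multiplies $R_n$ by $\lambda^{-p}$. So we may assume that $\tau_{\min}=1/2$, $L\ge2$ and $f_{\min}\le1/(2\sigma_d)$. Let $M$ be the unit sphere of $\R^{d+1}\subset\R^D$, and let $Q$ be uniform on $M$. Here $\tau_M=1$ and $\norm{\gamma'''}=1$, so $Q$ defines an element of the model.

Fix a smooth function $\chi$ with compact support in the open unit ball of $\R^d$, equal to $\norm{w}^2/2$ near $w=0$. Write $\bar x$ for the first $d$ coordinates of $x\in\R^{d+1}$, and $e_{d+1}$ for the last basis vector. For $\varepsilon>0$ and $0<\ell\le1/2$, consider the shear
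\[
\Phi(x)=x+\varepsilon\ell^3\chi(\bar x/\ell)\,e_{d+1}.
\]
Its inverse is obtained by changing the sign of $\varepsilon$. The maps $\Phi^{\pm1}-\mathrm{id}$ and their derivatives up to order three are bounded by $\eta=C_d\varepsilon$, uniformly in $\ell$. Let $M'=\Phi(M)$, and let $Q'$ be the image of $Q$ under $\Phi$. We check that $Q'$ defines an element of the model once $\varepsilon$ is small enough, depending only on $d$.
\begin{itemize}
\item \emph{Density.} Since $\Phi$ is $(1+\eta)$-Lipschitz, $Q'$ has density at least $(1+\eta)^{-d}/\sigma_d\ge1/(2\sigma_d)$.

\item \emph{Reach.} For $x,y\in M$, the vector $d_x\Phi\cdot\pi_x(y-x)$ is tangent to $M'$ at $\Phi(x)$, and $\norm{\pi_x^\perp(y-x)}=\norm{y-x}^2/2$. By Taylor's formula,
\[
2\,d\bigl(\Phi(y)-\Phi(x),T_{\Phi(x)}M'\bigr)\le(1+2\eta)\norm{y-x}^2 .
\]
As $\Phi^{-1}$ is $(1+\eta)$-Lipschitz, \eqref{eq:federer} gives $1/\tau_{M'}\le(1+2\eta)(1+\eta)^2\le2$.

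\item \emph{Third derivatives.} In $\R^{d+1}$, $M'$ is a regular level set of $F=\norm{\Phi^{-1}}^2$. Its geodesics therefore solve $\gamma''=-d^2F(\gamma',\gamma')\nabla F/\norm{\nabla F}^2$. Differentiating once expresses $\gamma'''$ as a fixed function of $(\gamma',\nabla F,d^2F,d^3F)$, continuous where $\nabla F\neq0$. For the geodesics of the sphere, these arguments form a compact set on which this function has norm $1$. For the geodesics of $M'$, they lie within $O(\eta)$ of that set. Hence $\norm{\gamma'''}\le2$.
\end{itemize}

Near $-e_{d+1}$, the manifold $M'$ is the graph of $w\mapsto-\sqrt{1-\norm{w}^2}+\varepsilon\ell\norm{w}^2/2$. At $w=0$ this function has zero gradient and Hessian $(1+\varepsilon\ell)I_d$. By \eqref{eq:kappa},
\[
\frac{1}{\tau_{M'}}-\frac{1}{\tau_M}\ge\varepsilon\ell .
\]

Finally, draw $X_1,\ldots,X_n$ from $Q$, so that $\Phi(X_1),\ldots,\Phi(X_n)$ is a sample from $Q'$. The two data sets coincide, tangent spaces included, unless $\norm{\bar X_i}<\ell$ for some $i$. That event has probability at most $C'_dn\ell^d$. This is at most $1/2$ if $\ell=a_dn^{-1/d}$ with $a_d\in(0,1/2]$ small enough. When the data coincide, any estimator misses $1/\tau_M$ or $1/\tau_{M'}$ by at least $\varepsilon\ell/2$. Its two risks thus add up to at least $\frac12(\varepsilon\ell/2)^p$, and
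\[
R_n\ge\frac14\Bigl(\frac{\varepsilon\ell}{2}\Bigr)^p\ge\Bigl(\frac{\varepsilon a_d}{8}\Bigr)^pn^{-p/d}.\qedhere
\]
\end{proof}

\end{document}
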